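# Sharp Girth Bounds for the Orbit-Product Correction of Gaussian Belief Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian belief propagation (GaBP) estimates a determinant up to a correction factor, which is a product over backtrackless orbits. We determine how large this factor can be in a walk-summable model of given spectral radius and girth. Per edge, the uniformly weighted cycle is the worst case for every girth. Per vertex, it is the worst case for every sufficiently large girth, at all interaction strengths, and for every girth near the walk-summable threshold. The per-vertex statement fails for girths 3, 4 and 6, but always holds within a factor of two. The optimal exponential rate also extends beyond walk-summable models.

## 1. Introduction

Consider a Gaussian model with precision matrix $I-R$ on a graph $G=(V,E)$ with $n$ vertices and girth at least $g$. Suppose that $\rho(|R|)\le\rho<1$, so the model is walk-summable [9]. Johnson, Chernyak and Chertkov [7] proved that $Z=\det(I-R)^{-1}$ and its GaBP estimate satisfy $Z=Z^{\rm bp}\det(I-R')^{-1}$, where $R'$ is a weighted backtrackless adjacency matrix. They bounded the correction by
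$$\frac1n\Big|\log\frac{Z}{Z^{\rm bp}}\Big|\le\frac{\rho^g}{g(1-\rho)}.$$
They also gave a variant with $\rho(|R'|)$ in place of $\rho$. Its worst-case rate is the same, since $\rho(|R'|)\to\rho$ on uniformly weighted regular graphs of growing degree.

The identity has since been placed in a wider setting. See the weighted Ihara formulas of Watanabe and Fukumizu [12] and Anantharaman [1], the Floquet formula of Banks et al. [4], and Watanabe's study of all fixed points [11]. We know of no later improvement of the bound. Here we find its optimal form. Put
$$\lambda=\frac{\rho}{1+\sqrt{1-\rho^2}}.$$
Our main result, Theorem 3, states that for all $g\ge g_0$ and all $\rho<1$,
$$\frac1n\Big|\log\frac{Z}{Z^{\rm bp}}\Big|\le\frac2g\log\frac1{1-\lambda^g},$$
with equality only for disjoint unions of uniform $g$-cycles. The constant $g_0$ is absolute, and there is no assumption on degrees. For every $g$, the same bound holds with $|E|$ in place of $n$, and it holds as written up to a factor of two. Thus the error starts to decay exponentially at girth of order $(1-\rho)^{-1/2}$ rather than $(1-\rho)^{-1}$. For $\rho=0.99$ and $g=50$, Theorem 1 lowers the guarantee from $1.2$ to $7\times10^{-5}$.

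The closest analogue is the theorem of Dong and Jain [6], refining Anari and Rezaei [2], that cycles are the worst case for the Bethe permanent at each girth. Their proof is an entropy induction. Ours uses covers and analytic dependence on $\lambda$, and the Gaussian answer has exceptional girths.

Several tools are borrowed. The rate $\lambda$ is the Chebyshev rate, familiar from inverses of band matrices [5]. Double covers were used to study Bethe approximations by Vontobel [10], and iterated mod 2 covers appear in [3]. For twisted determinants and the homology of loops, see Le Jan [8].

## 2. Preliminaries

### 2.1 Walks, Paths and Loops

Throughout, $G$ is simple with girth at least $g\ge3$. A *path* is a backtrackless walk. It may revisit vertices, and $\bar\pi$ denotes the reverse of $\pi$. Deleting backtracking pairs reduces every walk to a unique path. A closed walk is *totally backtracking* if it reduces to the empty path, and *non-trivial* otherwise.

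A *loop* is a closed path of positive length whose last step is not the reverse of its first. Loops are rooted and oriented. A *cycle* is a simple cycle, regarded as a subgraph. We often use the following fact:

**(G)** Two different paths with the same start and end have total length at least $g$.

In particular, a loop shorter than $2g$ goes once around a cycle. For edge weights $c$, we write $c^w$ for their product along a walk or cycle $w$.

### 2.2 GaBP and Its Correction

Let $R=(r_{ij})$ be symmetric with zero diagonal and support $G$. Let $K=(I-R)^{-1}$, and let $\tilde R$ be the lift of $R$ to the computation tree (universal cover). Starting from zero, GaBP iterates
$$\alpha_{ij}=\frac{r_{ij}^2}{1-\alpha_{i\setminus j}},\qquad \alpha_{i\setminus j}=\sum_{k\in\partial i\setminus j}\alpha_{ki}.$$
In walk-summable models the messages converge to walk-sums in the computation tree [9]. Define
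$$K_i^{\rm bp}=\Big(1-\sum_k\alpha_{ki}\Big)^{-1}\ge1,\qquad c_{ij}=\frac{r_{ij}}{\sqrt{(1-\alpha_{i\setminus j})(1-\alpha_{j\setminus i})}}\in(-1,1).$$
These are the variances and edge correlations of $(I-\tilde R)^{-1}$, and $Z^{\rm bp}=\prod_iK_i^{\rm bp}\prod_e(1-c_e^2)$. Write $F=\log(Z/Z^{\rm bp})$.

We use the following results of [7]. First, $\log Z=\sum_wR^w/|w|$, summed over closed walks of positive length. The walks visiting $v$ contribute $\log K_{vv}$, and the totally backtracking walks contribute $\log Z^{\rm bp}$. Hence
$$F=\sum_{w\text{ non-trivial}}R^w/|w|.\tag{1}$$
Second, their backtrackless correction is the absolutely convergent sum
$$F=\sum_{\text{loops }\gamma}m(\gamma),\qquad m(\gamma)=c^\gamma/|\gamma|.\tag{2}$$
Indeed, their weights $r'_{ij}=r_{ij}/(1-\alpha_{i\setminus j})=c_{ij}(K_i^{\rm bp}/K_j^{\rm bp})^{1/2}$ have the same product as $c$ around a loop. We call $m$ the *mass*.

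Cut a walk in the computation tree at its first visits to the successive vertices of a path $\pi$ from $u$ to $v$. This gives
$$\sum_{w\text{ reducing to }\pi}R^w=(r')^\pi K_v^{\rm bp}=\sqrt{K_u^{\rm bp}K_v^{\rm bp}}\;c^\pi.\tag{3}$$
Summing (3) over $\pi$ gives $K_{uv}$.

*Reduction.* By (1), $|F(R)|\le F(|R|)$. Also, $F$ is additive over components and increasing in nonnegative weights. So in the proofs of Sections 3 and 4 we assume $R\ge0$. Then $\alpha$ and $c$ also increase with $R$. Subgraphs of covers of $G$ have norm at most $\rho$, because lifting preserves the row sums of every power of $R$.

*Notation.* Note that $\rho=2\lambda/(1+\lambda^2)$. Put
$$q=\lambda^g,\qquad L(x)=2\log\frac1{1-x},\qquad\Lambda(x)=\log\frac{1+x}{1-x}.$$
Both functions are convex on $[0,1)$, vanish at zero, and satisfy $2x\le\Lambda(x)\le L(x)$. The loops winding around a cycle $C$ have mass $L(c^C)$. Those winding an odd number of times have mass $\Lambda(c^C)$.

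*Example.* The $g$-cycle with all weights $\rho/2$ has $c_e=\lambda$, so $F=L(q)$.

## 3. Error Bounds for Every Girth

### 3.1 Error per Vertex

**Theorem 1.** *If $\rho(|R|)\le\rho<1$, then $|F|\le\frac{2n}{g}\Lambda(q)$.*

This is at most twice the error per vertex of the cycle. It follows from the standard estimate for Chebyshev iteration.

**Lemma 1.** *Let $A,A'$ be symmetric operators of norm at most $\rho$, with $(A^k)_{vv}=(A'^k)_{vv}$ for $k<g$. Then $(I-A)^{-1}_{vv}\le e^{2\Lambda(q)}(I-A')^{-1}_{vv}$.*

*Proof.* Let $T_g$ be the Chebyshev polynomial. The polynomial
$$p(x)=\frac{1-T_g(x/\rho)/T_g(1/\rho)}{1-x}$$
has degree $g-1$. It approximates $(1-x)^{-1}$ on $[-\rho,\rho]$ with relative error at most $\epsilon=2q/(1+q^2)$. Now use $p(A)_{vv}=p(A')_{vv}$ and $(1+\epsilon)/(1-\epsilon)=e^{2\Lambda(q)}$. ⋄

*Proof of Theorem 1.* By (G), the paths from $v$ of length less than $g/2$ form a tree $B$. It contains every closed walk at $v$ shorter than $g$, and all closed walks in $B$ are totally backtracking. So the walks visiting $v$ contribute to (1) the amount
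$$F(G)-F(G-v)\le\log K_{vv}-\log(I-R_B)^{-1}_{vv}\le2\Lambda(q).$$
Sum over $v$. Every non-trivial closed walk visits at least $g$ vertices. ⋄

Let $M_v$ be the mass of the loops visiting $v$. By monotonicity of $c$, the other loops have mass at least $F(G-v)$. Therefore
$$M_v\le2\Lambda(q)\le L(q)+2\log2.\tag{4}$$

### 3.2 Sharp Error per Edge

**Theorem 2.** *If $\rho(|R|)\le\rho<1$, then $|F|\le\frac{|E|}{g}L(q)$. The $g$-cycle with weights $\rho/2$ attains equality.*

Let $O_e$ be the mass of the loops that traverse $e$ an odd number of times, and define $\mu_e$ by $O_e=\Lambda(\mu_e)$. For $0<z<1$, let $\mu_e(z)$ refer to the rescaled model $\frac{2z}{1+z^2}P$, where $P=R/\rho$. The original model is $z=\lambda$.

**Lemma 2.** *We have $\mu_e(z)\le z^g$. For $z<z'$, each of $1-\mu_e(z)/z^g$ and $1-\mu_e(z')/z'^g$ is at most $H(z,z')$ times the other, where*
$$H(z,z')=\frac{(1+z')(1-z)}{(1-z')(1+z)}.$$

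*Proof.* Multiply the two entries of $P$ on $e$ by $e^{\pm i\theta}$. This gives a Hermitian matrix $P_\theta$ of norm at most one. Then
$$\det\big((1+z^2)I-2zP_\theta\big)=A(z)-B(z)\cos\theta$$
for real polynomials $A,B$. Only permutations with a cycle of length at least $g$ through $e$ contribute to $B$, so $z^g$ divides $B$.

For real $\theta$ the determinant has no zero in $|z|<1$, since $1+z^2-2z\cos\phi=(1-ze^{i\phi})(1-ze^{-i\phi})$. Hence $\beta=B/A$ is holomorphic in the disc and omits all real values of modulus at least one. It follows that $\mu=\beta/(1+\sqrt{1-\beta^2})$ is holomorphic, has $|\mu|<1$, and vanishes to order at least $g$ at zero. Schwarz's lemma gives $|\mu(z)|\le|z|^g$.

Changing the sign of $r_e$ preserves $Z^{\rm bp}$ and changes the sign of $c_e$. So for $0<z<1$, (2) gives
$$2O_e=\log\frac{A+B}{A-B}=2\Lambda(\mu).$$
Thus $\mu=\mu_e$. The last claim is Harnack's inequality for the nonnegative harmonic function $1-\mathrm{Re}\,(\mu(z)/z^g)$. ⋄

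Loops that use every edge an even number of times are detected in covers.

**Lemma 3.** *Let $\mathcal A$ be a set of loops, and let $t_e=\sum_{\gamma\in\mathcal A}m(\gamma)n_e(\gamma)$, where $n_e$ counts traversals of $e$. Then*
$$g\,m(\mathcal A)\le\sum_{e\in E}\min\{t_e,\ L(q)-\Lambda(q)+O_e\}.$$

*Proof.* Let $G_0=G$. Give $G_{j+1}$ the vertex set $V(G_j)\times\mathbb F_2^{E(G_j)}$, and join $(u,x)$ to $(v,x+\mathbf 1_e)$ for each edge $e=\{u,v\}$ of $G_j$. The lifts of a loop of $G_j$ are closed exactly when it uses every edge an even number of times. Every loop contains a cycle among its edges, so $G_j$ has girth at least $2^jg$. The GaBP solution lifts to each $G_j$.

Let $N_j$ be the degree of $G_j$ over $G$. Define
$$\ell_e=\sum_{j\ge0}\frac1{2^jN_j}\sum_{\tilde e\text{ over }e}m\{\text{loops of }G_j\text{ over }\mathcal A\text{ that are odd on }\tilde e\}.$$
For a loop $\gamma$, let $\phi_j$ be the fraction of its lifts to $G_j$ that are closed. Then $\phi_0=1$, and $\phi_j=0$ for large $j$. The fraction that are closed and have an odd edge is $\phi_j-\phi_{j+1}$.

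The odd edges of such a lift form a nonempty graph with even degrees, so there are at least $2^jg$ of them. At most $n_e(\gamma)$ of them lie over $e$. Telescoping gives $\sum_e\ell_e\ge g\,m(\mathcal A)$ and $\ell_e\le t_e$.

Finally, apply Lemma 2 in each $G_j$ and use $\Lambda(x)=L(x)-\frac12L(x^2)$:
$$\ell_e\le O_e+\sum_{j\ge1}2^{-j}\Lambda(q^{2^j})=O_e+L(q)-\Lambda(q).\qquad\diamond$$

*Proof of Theorem 2.* Take all loops in Lemma 3, and use $O_e\le\Lambda(q)$. ⋄

## 4. The Cycle as the Worst Case

Put $q_1=1-e^{-8}$.

**Theorem 3.** *There is an absolute constant $g_0$ with the following property. Let $\rho(|R|)\le\rho<1$, and suppose that $g\ge g_0$ or $\lambda^g\ge q_1$. Then*
$$\frac1n\Big|\log\frac Z{Z^{\rm bp}}\Big|\le\frac2g\log\frac1{1-\lambda^g}.\tag{5}$$
*Equality holds exactly when $G$ is a disjoint union of $g$-cycles, all $|r_e|=\rho/2$, and the weights have positive product on each cycle.*

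By rescaling components, we may assume that $G$ is connected and $\rho(R)=\rho$. We must show that $gF\le nL(q)$.

For strong interactions we argue one vertex at a time. For weak interactions we count loops. In between, Lemma 2 transfers a deficit from the weak regime, and this deficit pays for the surplus edges in Lemma 3.

### 4.1 Strong Interactions

**Lemma 4.** *If $q\ge q_1$, then $gF\le nL(q)$. The inequality is strict unless every vertex lies on a cycle with $c^C=q$.*

*Proof.* Consider a loop that does not wind around a single cycle. Its support contains either two cycles sharing at most one vertex, or three internally disjoint paths between two vertices. So it visits at least $\lceil3g/2\rceil-1\ge5g/4$ vertices. With $W_v=\sum_{C\ni v}L(c^C)$, this gives
$$gF\le\tfrac15\sum_v(W_v+4M_v).$$
We show that $W_v+4M_v\le5L(q)$. Let $\omega$ be the largest $c^C$ with $C\ni v$, or zero if there is no such cycle.

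*Case $\omega\le0.9$.* Colour the edges at $v$ red and blue. Cycles that leave $v$ by red and return by blue can be concatenated freely. Since $K_{vv}<\infty$, (3) shows that their total weight is less than one. Averaging over colourings gives $\sum_{C\ni v}c^C\le2$. Convexity then gives $W_v\le2L(0.9)/0.9<10.3$. By (4),
$$W_v+4M_v<4L(q)+16\le5L(q).$$

*Case $\omega>0.9$.* Let $C$ attain $\omega$, leaving $v$ by $e$ and returning by $e'$. Define a $2\times2$ matrix $X$ indexed by the orientations of $e$. The entry $X_{ff'}$ is the total weight of the paths that start with $f$, do not use $e$ again, and can be followed by $f'$ without backtracking. By reversal, the diagonal entries have a common value $a\ge\omega$.

The loops using $e$ exactly $s$ times have mass $\mathrm{tr}X^s/s$. So the eigenvalues of $X$ lie in $(-1,1)$, and Lemma 2 gives
$$1+\frac{4a}{\det(I-X)}=\frac{\det(I+X)}{\det(I-X)}=e^{2O_e}\le1+\frac{4q}{(1-q)^2}.$$
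Since $\det(I-X)\le(1-a)^2$, we obtain $a\le q$. We also obtain that the loops using $e$ have mass
$$-\log\det(I-X)\le L(q)+\log(q/\omega).$$

Let $M'$ be the mass of the loops that visit $v$ and avoid $e$. Those rooted at $v$ have total weight $\sum c^\gamma\ge M'$. By reversal, at least half of this weight comes from loops that do not start along $e'$. Appending such a loop to $C$ gives a path counted in $a$. Hence $\omega(1+M'/2)\le q$.

Put $\epsilon=q-\omega<0.1$. We have shown that $M'\le\frac{20}9\epsilon$ and $M_v\le L(q)+\frac{30}9\epsilon$. The other cycles through $e$ have total weight at most $\epsilon$, so
$$W_v\le L(\omega)+L(\epsilon)+M'\le L(q)-20\epsilon+\tfrac{40}9\epsilon.$$
Thus $W_v+4M_v\le5L(q)-\frac{20}9\epsilon$. ⋄

### 4.2 Domination of the GaBP Weights

The next lemma shows that branching costs weight, uniformly in $\lambda$.

**Lemma 5.** *There are numbers $x_{ij}\in(0,1]$ on directed edges, with $\sum_jx_{ij}\le2$, such that $y_{ij}=\sqrt{x_{ij}x_{ji}}$ satisfies*
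$$c^\gamma\le\lambda^{|\gamma|}y^\gamma\ \text{ for loops},\qquad c^\pi\le\frac{2}{(1-\lambda^2)^2}\lambda^{|\pi|}y^\pi\ \text{ for paths}.$$

*Proof.* Let $h=1/\rho$, let $\psi$ be the Perron vector, and put $s_{ij}=r_{ij}\psi_j/\psi_i$. Then $h\sum_js_{ij}=1$. Induction along the GaBP iteration gives $1-\alpha_{j\setminus i}\ge hs_{ji}$ and $\alpha_{ji}\le s_{ij}/h$. Therefore the numbers
$$p_{ij}=K_i^{\rm bp}(hs_{ij}-\alpha_{ji})$$
are positive and sum to one over $j$.

Fix an edge, and write $p=p_{ij}$, $p'=p_{ji}$ and $c=c_{ij}$. The definitions give
$$K_i^{\rm bp}\alpha_{ji}=\frac{c^2}{1-c^2},\qquad r_{ij}^2K_i^{\rm bp}K_j^{\rm bp}=\frac{c^2}{(1-c^2)^2}.$$
So the identity $s_{ij}s_{ji}=r_{ij}^2$ becomes $\varphi(c^2)=h^2$, where
$$\varphi(z)=\frac{pp'}z+p(1-p')+p'(1-p)+(1-p)(1-p')z.$$
Since $\varphi(z)\le1+pp'/z$ on $(0,1]$, we get
$$c^2\le\frac{4\lambda^2pp'}{(1-\lambda^2)^2}.\tag{6}$$

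Let $\chi(p)=2p$ for $p\le\frac12$, and $\chi(p)=1/(2(1-p))$ for $\frac12<p<1$. We claim that, for $p,p'<1$,
$$c^2\le z_0:=\lambda^2\chi(p)\chi(p').\tag{7}$$
Put $t=1-2p$ and $t'=1-2p'$, with positive and negative parts $t_\pm,t'_\pm$. Then
$$4\varphi(z_0)=\lambda^{-2}(1-t_-^2)(1-t_-'^2)+2-2tt'+\lambda^2(1-t_+^2)(1-t_+'^2).$$
If $tt'\ge0$, this is at most $\lambda^{-2}+2+\lambda^2=4h^2$. If, say, $t>0>t'$, it equals $4h^2-(\lambda t+t'/\lambda)^2$. So $\varphi(z_0)\le h^2$ in all cases. As $\varphi$ is convex and $\varphi(1)=1<h^2$, we cannot have $z_0<c^2<1$. This proves (7).

Now let $p_i^*=\max\{\frac12,\max_jp_{ij}\}$ and $x_{ij}=\min\{1,p_{ij}/(1-p_i^*)\}$, with $x_{ij}=1$ when $i$ is a leaf. Then
$$\sum_jx_{ij}\le2,\qquad p_{ij}\le x_{ij},\qquad\chi(p_{ij})\chi(p_{ik})\le x_{ij}x_{ik}\quad(j\ne k).$$
Multiplying (7) around a loop proves the first bound. For a path, use (6) on the end edges, together with $2p\le\chi(p)$, and use (7) on the others. ⋄

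To sum these weights, define $Q(\pi)=\prod_{(ij)\in\pi}x_{ij}^{5/4}x_{ji}^{7/10}$. Then
$$\sqrt{Q(\pi)Q(\bar\pi)}=(y^\pi)^{1.95}.\tag{8}$$
What matters is that this exponent is below two.

**Lemma 6.** *The paths of a given length from a given vertex satisfy $\sum_\pi Q(\pi)\le2$.*

*Proof.* The first step has $\sum_jx_{vj}^{5/4}\le2$. So it suffices to show, at each turn, that
$$x_{ji}^{7/10}\sum_{k\ne i}x_{jk}^{5/4}\le1.$$
Put $u=1-x_{ji}$. The numbers $x_{jk}$ lie in $[0,1]$ and sum to at most $1+u$. By convexity, the displayed sum is at most $1+u^{5/4}$. The AM–GM inequality gives
$$1+\tfrac u2=\tfrac13+\tfrac13+\tfrac13+\tfrac u2\ge4(u/54)^{1/4}\ge\tfrac{10}7u^{1/4}.$$
Hence $\log(1+u^{5/4})\le\frac7{10}(u+u^2/2)\le-\frac7{10}\log(1-u)$. ⋄

Call an edge *major* if $y_e>5/6$, and *minor* otherwise. A major edge has $x_{ij}>2/3$ at both ends. So each vertex meets at most two major edges, and there are at most $n$ of them.

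Call a cycle *heavy* if $c^C>\frac56q$. Since $c^C\le qy^C$, its edges are major, and heavy cycles are vertex-disjoint. Put $\delta_v=1-c^C/q$ if $v$ lies on a heavy cycle $C$, and $\delta_v=1$ otherwise. We measure the distance from the extremal model by
$$\Delta=\sum_v\delta_v=n-\sum_{C\text{ heavy}}|C|\,c^C/q.$$

Let $E_0$ be the set of edges on no heavy cycle. It contains all minor edges. If $i$ has neighbours $j,k$ on a heavy cycle $C$, its other edges carry total $x$-weight at most $2-x_{ij}-x_{ik}\le2(1-y^C)\le2\delta_i$. At any other vertex the total is at most $2=2\delta_i$. Since $2y_{ij}\le x_{ij}+x_{ji}$, we obtain
$$\sum_{e\in E_0}y_e\le\Delta.\tag{9}$$

A loop is *stray* if it uses an edge of $E_0$. Every other loop winds around a heavy cycle. Write
$$\Theta=\sum_{\gamma\text{ stray}}c^\gamma=\sum_{\gamma\text{ stray}}|\gamma|\,m(\gamma).$$

### 4.3 Rough Loops

In Lemmas 7–9 we assume that $q\le q_1$, so $1-\lambda\ge e^{-8}/g$. We also assume that $g$ is sufficiently large. All implied constants and thresholds on $g$ are absolute.

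Put $b=g^{1/5}$. A loop is *rough* if some $\lfloor g/3\rfloor$ cyclically consecutive steps include at least $b$ minor steps. Otherwise it is *smooth*. By averaging, a smooth loop of length $k$ has at most $4bk/g$ minor steps.

**Lemma 7.** *We have $\sum_{\gamma\text{ rough}}c^\gamma\le q\Delta/g$.*

*Proof.* A rough loop contains a segment $e\pi e'$ of length at most $g/3$, with $e,e'$ minor and $y^\pi\le(5/6)^{b-2}$. After reversing the loop if necessary, $Q(\pi)\ge Q(\bar\pi)$. Then (8) gives
$$(y^\pi)^2\le(5/6)^{(b-2)/20}Q(\pi).\tag{10}$$
Call a path $\xi=e\pi$ *marked* if $e$ is minor, $|\xi|\le g/3$, and (10) holds. Allowing for shifts and reversal,
$$\sum_{\gamma\text{ rough}}c^\gamma\le2g\sum_{\xi\text{ marked}}c^\xi U(\xi),\qquad U(\xi)=\sum_{\sigma\ne\xi}(|\sigma|+1)c^\sigma,$$
where $\sigma$ runs over paths with the same start and end as $\xi$.

Fix the first step $e$, starting at $u$, and fix the length $t=|\xi|$. Let $\xi$ end at $v$, and let its lift from a fixed vertex $\tilde u$ end at $\tilde v$. With $f(x)=(1-x)^{-2}=\sum_k(k+1)x^k$, (3) gives
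$$U(\xi)\le f(R)_{uv}-f(\tilde R)_{\tilde u\tilde v}.$$
By (G), the right side is unchanged if we subtract from $f$ a polynomial of degree less than $g-t$. Truncate the expansion
$$f(\rho\cos\theta)=(1+\lambda^2)^2\sum_{k,l\ge0}(k+1)(l+1)\lambda^{k+l}\cos((k-l)\theta)$$
to $k+l<g-t$. This gives such a polynomial, with error at most $g^{O(1)}\lambda^{g-t}$ on $[-\rho,\rho]$.

Different paths $\xi$ have different endpoints, again by (G). A row of an operator has Euclidean norm at most the operator norm, so
$$\sum_\xi U(\xi)^2\le g^{O(1)}\lambda^{2(g-t)}.$$
On the other hand, Lemmas 5 and 6 and (10) give
$$\sum_\xi(c^\xi)^2\le g^{O(1)}\lambda^{2t}y_e^2(5/6)^{b/20}.$$
Apply Cauchy–Schwarz, and sum over $t$ and $e$ using (9). The total is at most $g^{O(1)}(5/6)^{b/40}q\Delta\le q\Delta/g$. ⋄

### 4.4 Weak Interactions

Put $\lambda_*=\exp(-g^{-3/4})$ and $\eta=1/2000$.

**Lemma 8.** *If $\lambda\le\lambda_*$, then*
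$$gF\le(n-\eta\Delta)L(q),\qquad\sum_{e\in E}O_e\le(n-\eta\Delta)\Lambda(q).$$

*Proof.* By convexity, $\sum_{C\text{ heavy}}|C|L(c^C)\le(n-\Delta)L(q)$, and likewise for $\Lambda$. Stray loops contribute at most $\Theta$ to either left side. So it suffices to prove that $\Theta\le2(1-\eta)q\Delta$.

*Short loops.* Call a cycle short if its length is at most $1.01g$. Heavy cycles are short, because $\lambda^{0.01g}<5/6$. Let $t=\lfloor0.51g\rfloor+1$. By (G), a path of length $t$ lies on at most one short cycle. A cycle $C$ carries $2|C|$ such paths, and AM–GM gives
$$\sum_{\pi\subset C}(y^\pi)^{1.95}\ge2|C|(y^C)^{1.95t/|C|}\ge2|C|(c^C/q)^{0.995}.$$
By (8) and Lemma 6, the sum of $(y^\pi)^{1.95}$ over all paths of length $t$ is at most $2n$. Hence
$$\sum_{C\text{ short}}|C|(c^C/q)^{0.995}\le n.$$
The heavy cycles contribute at least $n-\Delta$, and the others have $c^C/q\le5/6$. So the stray loops of length at most $1.01g$ have total weight at most
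$$2(5/6)^{0.005}q\Delta\le2(0.9991)q\Delta.$$

*Long smooth loops.* Let $Y=(y_{ij})$. Then $\|Y\|\le2$, since $2y_{ij}|f_if_j|\le x_{ij}f_i^2+x_{ji}f_j^2$. Let $A_s$ be the matrix counting paths of length $s$ on major edges. It is symmetric with row sums at most two, so $\|A_s\|\le2$.

Shift a smooth stray loop of length $k$ so that it starts along an edge $e\in E_0$. Fix this first step and the positions of the $r$ minor steps after it. The total $y$-weight of the remaining steps is at most an entry of $A_{s_0}YA_{s_1}\cdots YA_{s_r}$, hence at most $2\cdot4^r$. Moreover,
$$\sum_{r\le4bk/g}\binom kr4^r\le g^{4bk/g}(1+4/g)^k\le\exp(5kg^{-4/5}\log g)\le\lambda^{-k/1000}.$$
By Lemma 5 and (9), the smooth stray loops longer than $1.01g$ have total weight at most
$$4\Delta\sum_{k>1.01g}k\lambda^{0.999k}\le g^{O(1)}q^{1.008}\Delta\le q\Delta/g.$$
The last step uses $q\le\exp(-g^{1/4})$.

Lemma 7 covers the remaining loops. Thus $\Theta\le2(0.9991+1/g)q\Delta$, as required. ⋄

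### 4.5 Intermediate Interactions

**Lemma 9.** *If $\lambda>\lambda_*$ and $q\le q_1$, then $gF\le nL(q)$. The inequality is strict unless $\Delta=0$.*

*Proof.* For a cycle $C$, let $G_{C,d}$ consist of $C$ with all other branches of the computation tree attached to its vertices, cut off at depth $d$. This is a subgraph of a cover of $G$, and $C$ is its only cycle. As $d\to\infty$, its GaBP variances and correlations on $C$ increase to those of $G$.

*Step 1: $\Theta=O(q\Delta)$.* Let $v$ lie on a heavy cycle $C$, with $c^C=\omega$. Change the sign of one edge of $C$ in $G_{C,d}$. By (3), the variance at $v$ in this signed model tends to
$$K_v^{\rm bp}\frac{1-\omega}{1+\omega}=K_v^{\rm bp}e^{-\Lambda(\omega)}.$$
For $d\ge g$, its closed walks at $v$ shorter than $g$ have the same weights as those of $G$. Lemma 1 therefore gives $K_{vv}/K_v^{\rm bp}\le e^{2\Lambda(q)-\Lambda(\omega)}$.

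By (3), the left side is the total weight of the closed paths at $v$. The empty path and the windings of $C$ contribute $e^{\Lambda(\omega)}$. So the stray loops rooted at $v$ have weight at most
$$e^{2\Lambda(q)-\Lambda(\omega)}-e^{\Lambda(\omega)}=O(q-\omega)=O(q\delta_v).$$
If $v$ is on no heavy cycle, the same holds with $\omega=0$, by comparing $R$ with $\tilde R$. Now sum over $v$.

*Step 2: a deficit on the major edges.* Let stars refer to the model rescaled to $\lambda_*$, and put $H=H(\lambda_*,\lambda)=O(g^{1/4})$. In $G_{C,d}$ we have $\mu_e=c^C$ for $e\in C$. Applying Lemma 2 there and letting $d\to\infty$ gives
$$1-c^C/q\le H(1-c_*^C/q_*).$$
If $\delta_v^*<1/(6H)$, the heavy cycle through $v$ therefore remains heavy at $\lambda$, and $\delta_v\le H\delta_v^*$. Otherwise $\delta_v\le1\le6H\delta_v^*$. Thus $\Delta\le6H\Delta_*$.

Put $d_e=1-O_e/\Lambda(q)$. Convexity gives $d_e\ge1-\mu_e/q$. Since $\Lambda'\le4$ on $[0,q_*]$, we also have $d_e^*\le2(1-\mu_e^*/q_*)$. So Lemma 2 gives $d_e\ge d_e^*/(2H)$.

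Let $E_1$ be the set of major edges at $\lambda$, and recall that $|E_1|\le n$. Applying Lemma 8 at $\lambda_*$,
$$\Sigma:=n-|E_1|+\sum_{e\in E_1}d_e\ \ge\ \frac1{2H}\Big(n-\sum_{e\in E_1}\frac{O_e^*}{\Lambda(q_*)}\Big)\ \ge\ \frac{\eta\Delta_*}{2H}\ \ge\ \frac{\eta\Delta}{12H^2}.$$

*Step 3: paying for the minor edges.* Apply Lemma 3 to the smooth loops. Use its second bound on major edges and its first on minor edges. A loop with a minor step is stray, so $\sum_{e\text{ minor}}t_e\le4b\Theta/g$. Adding the rough loops by Lemma 7,
$$gF\le nL(q)-\Lambda(q)\Sigma+\frac{4b}g\Theta+\frac{q\Delta}g\le nL(q)-q\Delta\Big(\frac{\eta}{6H^2}-O(g^{-4/5})\Big).$$
Since $H^2=O(g^{1/2})$, the bracket is positive for large $g$. ⋄

*Proof of Theorem 3.* Lemmas 4, 8 and 9 prove (5). They also show that equality forces $\Delta=0$.

In that case $E_0$ is empty by (9), so $G$ is a cycle with $c^G=q$. Lemma 5 shows that its length is $g$. Lemma 2 then gives $\mu_e(z)=z^g$ for all $z$, and letting $z\to0$ yields $\prod_e(2r_e/\rho)=1$. But $\mathbf 1^TR\mathbf 1\le\rho g$ says that $\sum_e2r_e/\rho\le g$. By AM–GM, every $r_e$ equals $\rho/2$.

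For a general model, equality requires every component of $|R|$ to be such a cycle without rescaling, since scaling up strictly increases a positive $F$. A cycle with negative sign product contributes $-2\log(1+q)$, whose modulus is less than $L(q)$. The converse follows from the example in Section 2. ⋄

### 4.6 Exceptional Girths

The hypothesis of Theorem 3 cannot simply be dropped, because (5) fails for $g=3,4,6$.

Take a cubic graph with $N$ cycles of length $g$ and all weights $\rho/3$. As $\rho\to0$, we have $c_e\sim2\lambda/3$. So the ratio of the two sides of (5) tends to $(gN/n)(2/3)^g$.

- For $K_{3,3}$ we have $(g,n,N)=(4,6,9)$, and the ratio is $32/27$.
- For the Heawood graph we have $(g,n,N)=(6,14,28)$, and the ratio is $256/243$.

For $g=3$, take $K_4$ with weights $3/11$. Then $\alpha_{ij}=1/11$, $c_e=1/3$ and $\lambda<0.52$. We obtain
$$Z/Z^{\rm bp}=531441/351232>1.51,\qquad(1-\lambda^3)^{-8/3}<1.50.$$

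## 5. Beyond Walk-Summability

The rate $\lambda^g$ needs only a spectral condition on $R$ and $\tilde R$, which is strictly weaker than walk-summability. For example, $K_4$ with weights $r$ and one sign reversed has $\|R\|=\sqrt5\,r$ and $\|\tilde R\|=\sqrt8\,r$, whereas $\rho(|R|)=3r$.

**Theorem 4.** *If $\|R\|\le\rho<1$ and $\|\tilde R\|\le\rho$, then the GaBP variances converge, and*
$$\Big|\log\frac{K_{vv}}{K_v^{\rm bp}}\Big|\le2\Lambda(q),\qquad\frac1n\Big|\log\frac Z{Z^{\rm bp}}\Big|\le\frac{4\lambda^g}{g(1-\lambda)}.$$

*Proof.* On a tree, signs can be removed by a diagonal conjugation. So the walk-sums in the computation tree converge absolutely, and GaBP computes the vertex and edge blocks of $(I-\tilde R)^{-1}$, as in [9]. The first bound is Lemma 1.

Let $f(x)=-\log(1-x)$. For small $t$, Section 2.2 gives
$$\log Z^{\rm bp}(tR)=\sum_vf(t\tilde R)_{\tilde v\tilde v}.$$
Both sides are real analytic on $[0,1]$, so the identity holds at $t=1$. This is a case of the Floquet formula [4]. Thus $F=\sum_v\big(f(R)_{vv}-f(\tilde R)_{\tilde v\tilde v}\big)$. In the expansion
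$$f(x)=\log(1+\lambda^2)+2\sum_{k\ge1}\frac{\lambda^k}kT_k(x/\rho),$$
the terms of degree less than $g$ cancel. Each remaining term contributes at most $4n\lambda^k/k$ in modulus. ⋄

## 6. Conclusion and Future Work

We have found the exact worst case of the backtrackless correction in walk-summable models. It is known per edge at every girth, and per vertex at all but finitely many girths.

Two questions remain open. First, our $g_0$ is effective but very large. For smaller girths and $\lambda^g<q_1$, we determine the per-vertex optimum only within a factor of two, and we do not know whether 3, 4 and 6 are the only exceptions to (5). Second, the determinant bound of Theorem 4 exceeds the cycle's error by a factor of at most $2/(1-\lambda)$. We do not know whether an absolute constant suffices there.
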